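\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }

\begin{document}

\begin{center}
{\Large\bf Ultraviolet stability and triviality\\[1mm]
of multicomponent hierarchical fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} {\it The ultraviolet problem for the hierarchical
model is studied for fields with any number $\nu$ of components and with
arbitrary, cut-off dependent, bare potentials. In dimension $d\ge3$ tightness
of the mean field alone implies uniform bounds on all effective potentials and
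the existence of subsequential ultraviolet limits. For $d=4$ a non Gaussian
limit exists if and only if Wilson's recursion has a non Gaussian fixed point.
Such fixed points are excluded, so that every limit is free, in two cases: for
every scaling ratio $L\ge2$ and every $\nu$ if the potentials are invariant
under reflections whose normals span a subspace of codimension at most one,
and without any symmetry if $L\ge10\nu^2$.}

\medskip
\noindent Key words: {\it Renormalization group, Hierarchical model,
Ultraviolet stability, Triviality}

\section{Scalar fields in four dimensions}

Wilson's recursion, \cite{Wi971,Wi972}, and Dyson's hierarchical model,
\cite{Dy969}, turn the removal of an ultraviolet cut-off into the iteration of
a map on functions of a single field variable. In dimension $d\le3$ this led
to the proof of ultraviolet stability for the hierarchical $\varphi^4$ field,
\cite{Ga978,BC978}. In Gallavotti's presentation, \cite{Ga014}, the bare
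potential is a small, tuned, quartic polynomial in one variable, and the
effective potentials are bounded on all scales by following a trajectory of a
polynomial beta function.

For $d=4$ the small parameter is lost. Remark (3) of \cite[Sec.5]{Ga014}
observes that a construction would be possible if the recursion had an unstable
fixed point, recalls that Wilson found none, and records the indications that
every choice of bare couplings leads to a free field.

The rigorous results known to me concern special bare potentials. Weak
coupling is treated in \cite{GK982} and, for $O(\nu)$ invariant models with a
large scaling ratio, in \cite{BBS019,MPS023}. At strong coupling the critical
trajectory is known to converge to the Gaussian for the hierarchical Ising
model, by a computer aided proof, \cite{HHW001}, and for $O(\nu)$ spins with
$\nu$ large, \cite{Wa004}; both proofs use the Lee--Yang property. In the
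continuous version of the recursion the fixed points with one component solve
an ordinary differential equation, analyzed in \cite{Fe987,Li995}. On
$\mathbb Z^4$ triviality is proved for Ising and one component $\varphi^4$
ferromagnets, \cite{AD021}.

Here the bare potential is an arbitrary function of $\nu$ variables. It need
not be small, polynomial or even, and no correlation inequality is assumed.
Stability bounds are first obtained in this generality, for all $d\ge3$. For
$d=4$ it is then shown that a non Gaussian fixed point is {\it necessary} for
a non trivial theory. Finally such fixed points are excluded by two exact sum
rules, under either of the conditions in the abstract. The first condition
covers the recursion of \cite[Eq.(5.12)]{Ga014} and its cubic, Potts, clock
and $O(\nu_1)\times O(\nu_2)$ versions, at all couplings.

Several ideas come from elsewhere. The plan (a Lyapunov function, an identity
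for stationary solutions, a dichotomy between neutral and unstable modes) is
that of the Liouville theorems for the nonlinear heat equation,
\cite{GiK985,FK992,MZ998}. The Lyapunov function is that of the nonlinear
power method, \cite{Bo974}. That stable quartic interactions are not
asymptotically free is classical in perturbation theory, \cite{CG973}. The two
eigenfunctions in Sec.~5, and the relations among their products, are
hierarchical analogues of the shadow relations for the long range Ising model,
\cite{PRRZ016,Be019}.

\section{The hierarchical model}

Fix integers $d\ge3$, $L\ge2$, $\nu\ge1$ and set
\begin{equation}
n=L^d,\qquad \beta=L^{-\frac{d-2}2},\qquad \alpha^2=1-\beta^2,
\qquad\text{so that}\quad n\beta^2=L^2 .
\end{equation}
Let $\QQ_k$ be the pavement of the unit cube $\Lambda$ by cubes of side
$L^{-k}$. Attach to the cubes independent variables $z_\Delta$ with the
standard Gaussian law $\gamma$ on $\R^\nu$. If $\Delta'\in\QQ_{k-1}$ is the
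cube containing $\Delta\in\QQ_k$, define
\begin{equation}
X_\Lambda=z_\Lambda,\qquad X_\Delta=\beta X_{\Delta'}+\alpha z_\Delta .
\end{equation}
The law $\mathbb P$ of these variables is the free measure. The field with
cut-off $N$ takes the value $\beta^{-N}X_\Delta$ on $\Delta\in\QQ_N$. Its
average over a cube $\Delta$ of any scale $\le N$ is denoted by
$\varphi_\Delta$.

For each $N\ge1$ choose a measurable {\it bare potential}
$V_{N,N}:\R^\nu\to(-\infty,+\infty]$. The interacting measure is
\begin{equation}\label{meas}
\prod_{\Delta\in\QQ_N}e^{-V_{N,N}(X_\Delta)}\ d\mathbb P .
\end{equation}
Its total mass is assumed finite and positive, and the additive constant in
$V_{N,N}$ is chosen to make it $1$. One may also replace $e^{-V_{N,N}}\gamma$
by a singular positive measure, so as to include discrete spins: the proofs
below use the bare weight only after one Gaussian integration.

Integrating one scale at a time gives the {\it effective potentials}
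$V_{k,N}=-\log f_{k,N}$, through $f_{k-1,N}=\RR f_{k,N}$, where
\begin{equation}\label{rec}
\RR f=(Mf)^n,\qquad Mf(x)=\int f(\beta x+\alpha z)\,\gamma(dz).
\end{equation}
For $d=4$, $L=2$, $\nu=1$ this is \cite[Eq.(5.12)]{Ga014}. A {\it fixed point}
is a function $0<f<\infty$ with $\RR f=f$. A function is called {\it Gaussian}
if its logarithm is a polynomial of degree $\le2$.

An {\it ultraviolet limit} is a limit in law, along some sequence
$N\to\infty$, of all finite families of the $\varphi_\Delta$. It is called
Gaussian if these families have Gaussian limits, possibly degenerate or not
centered.

\medskip\noindent{\bf Theorem 1} (stability). {\it Let $d\ge3$ and suppose that
the laws of $\varphi_\Lambda$ are tight along a sequence $N\to\infty$. Then
there is $C$ such that, along that sequence and for all $0\le k<N$,
\begin{equation}\label{stab}
-C-\tfrac12L^{-2k}|x|^2\le V_{k,N}(x)\le C(1+|x|^2).
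\end{equation}
Along a subsequence an ultraviolet limit exists and $f_{k,N}\to f_k$ locally
uniformly, with $f_{k-1}=\RR f_k$. The limit is Gaussian if and only if all
$f_k$ are Gaussian. The sequence $f_k$ is precompact for locally uniform
convergence, and its accumulation points as $k\to\infty$ are fixed points.}

\medskip\noindent{\bf Theorem 2} (no asymptotic freedom). {\it Let $d=4$. If all
accumulation points of $f_k$ are Gaussian, the ultraviolet limit is Gaussian.
Hence, for any $L$ and $\nu$, a non Gaussian ultraviolet limit exists if and
only if $\RR$ has a non Gaussian fixed point.}

\medskip\noindent{\bf Theorem 3} (triviality). {\it Let $d=4$. Suppose that the
bare potentials are invariant under the reflections $x\to x-2(e\cdot x)e$ for
all $e$ in a given, possibly empty, set of unit vectors. Let $\nu_*$ be the
codimension of the span of this set in $\R^\nu$. If
\begin{equation}
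\nu_*\le1\qquad\text{or}\qquad L\ge10\,\nu_*^2 ,
\end{equation}
then every fixed point with the same invariance is Gaussian, and every
ultraviolet limit is Gaussian.}

\medskip\noindent{\it Remarks:} (1) The condition $\nu_*\le1$ leaves $L$ and
$\nu$ free. It holds for all functions of $x_1^2,\dots,x_{\nu-1}^2,x_\nu$, for
all permutation symmetric functions of $x_1,\dots,x_\nu$, and for all functions
on $\R^2$ with a dihedral symmetry. The last two classes contain the Potts
models, whose cubic coupling is relevant for $d=4$.
\\
(2) If the smeared Schwinger functions, {\it i.e.} the moments of the
$\varphi_\Delta$, have finite limits, then tightness and uniform integrability
hold. Under the hypotheses of Theorem 3 the limits therefore obey Wick's rule.

\section{Effective potentials and stability}

This section proves Theorem 1. The letters $C,c$ denote positive constants
independent of $k,N$, and $\|\cdot\|_p$ is the norm of $L^p(\gamma)$. Let $M_t$
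be the operator multiplying the Hermite polynomials of degree $m$ by $t^m$, so
that $M=M_\beta$. Nelson's hypercontractive inequality, \cite{Ne973}, states
that
\begin{equation}\label{nelson}
\|M_tu\|_{p'}\le\|u\|_p\qquad\text{if}\quad 1<p\le p'<\infty,\quad
t^2(p'-1)\le p-1 .
\end{equation}

\step{Convexity.} If $e^{-V}=\RR\tilde f$ then, with $\theta=\beta/\alpha^2$
and $\kappa=n\beta\theta$,
\begin{equation}\label{lap}
V(x)=\frac\kappa2|x|^2-n\log\int e^{\theta x\cdot y}\,\omega(dy),\qquad
\omega(dy)=\tilde f(y)\,\frac{e^{-|y|^2/2\alpha^2}\,dy}{(2\pi\alpha^2)^{\nu/2}} .
\end{equation}
A Laplace transform that is finite almost everywhere is finite everywhere. So
if $e^{-V}$ is finite almost everywhere and not identically zero, $V$ is real
analytic and $\nabla^2V\le\kappa$. This applies to all $V_{k,N}$ with $k<N$:
indeed $\int f_{0,N}\,d\gamma=1$, and $\RR\tilde f$ can be finite only if
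$\tilde f$ is finite almost everywhere. Two consequences of
$\nabla^2V\le\kappa$ will be used:
\begin{align}
\int V(x+sz)\,\gamma(dz)&\le V(x)+\tfrac12\kappa\nu,\qquad 0\le s\le1,
\label{sc1}\\
V(x)&\le2V(x_0)-V(2x_0-x)+\kappa|x-x_0|^2 .\label{sc2}
\end{align}

\step{Block averages.} For $k<N$ let $X^{(k)}=(X_\Delta)_{\Delta\in\QQ_k}$ and
$Y^{(k)}=(\beta^k\varphi_\Delta)_{\Delta\in\QQ_k}$. Under $\mathbb P$ the
vector $X^{(k)}$ has a covariance $\Gamma_k>0$, and $Y^{(k)}-X^{(k)}$ is
independent of it, with scalar covariance
$s^2=\alpha^2\sum_{j=1}^{N-k}L^{-2j}$. By symmetry the deviations of the field
from its averages on scale $k$ are uncorrelated with $(X^{(k)},Y^{(k)})$, hence
independent of them. Conditioning on the field gives
\begin{equation}\label{cond}
X^{(k)}=S\,Y^{(k)}+s\,S^{1/2}\zeta,\qquad S=\Gamma_k(\Gamma_k+s^2)^{-1},
\end{equation}
with $\zeta$ standard Gaussian and independent of the field. The interaction
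depends on the field only, so Eq.\eqref{cond} also holds under
Eq.\eqref{meas}. As $N\to\infty$, $s$ has a finite positive limit.

\step{Lower bound.} The index $N$ is omitted until the limit is taken. The law
of $X_\Lambda$ is $f_0\gamma$. By Eq.\eqref{cond} its Lebesgue density is
bounded above, and by tightness it is bounded below at the origin. Thus
$V_0\ge-C-\frac12|x|^2$ and $V_0(0)\le C$. Jensen's inequality gives
$V_{k-1}\le nMV_k$, hence $V_0\le n^kM^kV_k$. Evaluate this at $\beta^{-k}x$
and use Eq.\eqref{sc1}:
\begin{equation}\label{low}
V_k(x)\ge n^{-k}V_0(\beta^{-k}x)-\tfrac12\kappa\nu .
\end{equation}
Since $n\beta^2=L^2$, this is the lower bound in Eq.\eqref{stab}.

\step{Upper bound.} By Eq.\eqref{sc2} and the lower bound it is enough to find
a point $|x_0|\le C$ where $f_k(x_0)\ge c$. For $k=0$ take $x_0=0$.

Suppose that $|V_k|\le C_k(1+|x|^2)$ uniformly in $N$. By Eq.\eqref{lap} the
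measure $\omega$ built from $f_{k+1}$ has mass bounded below, and each of its
exponential moments is bounded above. Half of its mass then lies in a fixed
ball, which contains the required point. By induction the upper bound holds for
each fixed $k$, uniformly in $N$.

To make it uniform in $k$, choose $k_0$ with $L^{2k_0}\ge24$. The lower bound
gives $\|f_k\|_{12}\le C$ for $k_0\le k<N$. Write
$f_{k-1}=(Mf_k)^{5/4}f_{k-1}^{1-5/(4n)}$. H\"older's inequality and
Eq.\eqref{nelson}, with $\beta^2\le\frac12$, give
\begin{equation}
\|f_{k-1}\|_2\le C\|Mf_k\|_3^{5/4}\le C\|f_k\|_2^{5/4},\qquad k_0<k<N .
\end{equation}
It follows that $C^4\|f_k\|_2\ge\min(1,C^4\|f_{k_0}\|_2)\ge c$. By the $L^{12}$
bound, half of the norm $\|f_k\|_2$ comes from a fixed ball, which again
contains the required point. This proves Eq.\eqref{stab}.

\step{Ultraviolet limits.} Locally bounded families with $\nabla^2V\le\kappa$
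are precompact, so along a subsequence $f_{k,N}\to f_k$ locally uniformly for
every $k$. The bounds on the exponential moments of $\omega$ allow passage to
the limit in Eq.\eqref{lap}, so that $f_{k-1}=\RR f_k$. Tightness of
$X_\Lambda$ gives $\int f_0\,d\gamma=1$.

Relative to its free law, $X^{(k)}$ has the density
$\prod_{\Delta\in\QQ_k}f_{k,N}(X_\Delta)$. This converges pointwise to a
function with integral $\int f_0\,d\gamma=1$, so $X^{(k)}$ converges in law. By
Eq.\eqref{cond} the characteristic functions of $X^{(k)}$ and $SY^{(k)}$ differ
by a Gaussian factor. Hence $Y^{(k)}$ converges too, and its limit is Gaussian
exactly when that of $X^{(k)}$ is, {\it i.e.} when $f_k$ is Gaussian.

\step{A Lyapunov function.} Introduce the positive definite scalar product
$(u,v)=\int u\,Mv\,d\gamma$, with norm $\|u\|$, and set
\begin{equation}
A(f)=\log\|f\|^2,\qquad B(f)=\log\,(f,\RR f)=\log\int(Mf)^{n+1}d\gamma .
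\end{equation}
The Schwarz inequality, and H\"older's inequality applied to
$\int(Mf)^n\,M\RR f\,d\gamma$, give
\begin{equation}\label{SH}
2B(f)\le A(f)+A(\RR f),\qquad (n+1)A(\RR f)\le nB(f)+B(\RR f).
\end{equation}
Therefore $E=2B-(n+1)A$ satisfies
\begin{equation}
E(\RR f)-E(f)\ge(n+1)\big[A(f)+A(\RR f)-2B(f)\big]\ge0 .
\end{equation}
By Eq.\eqref{stab}, $E(f_k)$ is bounded for large $k$, so the bracket tends to
$0$ along $f_k$. The same bounds make the sequence $f_k$ precompact, and
convergent subsequences converge in every $L^p(\gamma)$, $p<\infty$. An
accumulation point $f$ therefore gives equality in the Schwarz inequality:
$\RR f=tf$ with $t>0$. All the $\RR^jf=t^{1+n+\dots+n^{j-1}}f$ are accumulation
points, so they obey common upper and lower bounds. Hence $t=1$, and Theorem 1
is proved.

\step{Translations.} One more consequence of Eq.\eqref{SH} will carry the
information on large fields. The functional $\rho=B-A$ satisfies
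\[
\rho(\RR f)\ge n\big(A(\RR f)-B(f)\big)\ge n\rho(f).
\]
The translations $\tau_af(x)=f(x+a)$ obey $\RR\tau_a=\tau_{a/\beta}\RR$. Fix
$k_1$ with $L^{2k_1}\ge4(n+1)$. Since $B(f)\le\log\int f^{n+1}d\gamma$ and
$A(f)\ge2\log\int f\,d\gamma$, Eq.\eqref{stab} gives
$\rho(\tau_af_{k_1})\le C(1+|a|^2)$. Iterating from scale $k\ge k_1$ to scale
$k_1$,
\begin{equation}\label{shift}
\rho(\tau_af_k)\le Cn^{-k}(1+\beta^{-2k}|a|^2)\le CL^{-2k}(1+|a|^2).
\end{equation}

\step{Bounds on fixed points.} Let $f=e^{-V}$ be any fixed point. The measure
$\omega$ in Eq.\eqref{lap} is finite. Jensen's inequality on unit balls and
$\nabla^2V\le\kappa$ then give $V\ge-C(1+|x|^2)$. Letting $k\to\infty$ in
Eq.\eqref{low} and using Eq.\eqref{sc2},
\begin{equation}\label{fpb}
-C\le V\le C(1+|x|^2).
\end{equation}
So Eq.\eqref{shift} applies to the constant sequence $f_k=f$ and yields
$B(\tau_af)\le A(\tau_af)$. Combined with the second inequality in
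Eq.\eqref{SH} for $\tau_{\beta a}f$, this gives
$B(\tau_af)\le B(\tau_{\beta a}f)\le\dots\le B(f)$. In terms of the probability
measure $\mu\propto f^{1+1/n}\gamma$ the last inequality reads
\begin{equation}\label{subg}
\int e^{a\cdot x}\,\mu(dx)\le e^{|a|^2/2},\qquad a\in\R^\nu .
\end{equation}

\section{The beta function}

From now on $d=4$, so $\beta=L^{-1}$ and $n=L^4$. This section proves
Theorem 2. If a multiple of a non Gaussian fixed point $f$ is used as bare
weight, then $X_\Lambda$ has a law proportional to $f\gamma$ for all $N$. By
Eq.\eqref{cond} and Theorem 1 there is a non Gaussian ultraviolet limit. It
remains to prove the first assertion.

Suppose that all accumulation points are Gaussian but some $f_k$ is not. Since
$\RR$ preserves Gaussians, $f_k$ is then non Gaussian for all large $k$. A
contradiction will be derived; below, $k$ is always large.

\step{Linearization.} In one variable $\RR$ maps the potential
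$\frac12mx^2+hx$, up to a constant, to the one with coefficients
$L^2m/(1+\alpha^2m)$ and $L^3h/(1+\alpha^2m)$. So the Gaussian fixed points are
\begin{equation}
g(x)=c_\Pi\,e^{-\frac12L^2|\Pi x|^2},
\end{equation}
where $\Pi$ is an orthogonal projection of $\R^\nu$ and $c_\Pi$ depends only on
its rank. Let $\HH$ be the completion of $L^2(\gamma)$ in the norm $\|\cdot\|$.
These fixed points form a compact smooth submanifold $\GG$ of $\HH$, a union of
Grassmannians, on which the distances of $\HH$ and $L^2(\gamma)$ are
equivalent.

Write $y=(1-\Pi)x$ and $w=\Pi x$. The derivative of $\RR$ at $g$ is
$T_gu=ng^{1-1/n}Mu$, which is bounded and self-adjoint on $\HH$. One has
$T_g(gF)=ng\,P_gF$, where $P_g$ is the Gaussian Markov kernel that contracts
$y$ by $\beta$ and $w$ by $\beta^3$ and leaves $g^{1+1/n}\gamma$ invariant.
Multiplying by $g$ the Wick monomials of this measure gives a complete
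orthogonal set of eigenvectors. For degree $i$ in $y$ and $j$ in $w$ the
eigenvalue is $L^{4-i-3j}$. Thus $\HH$ is the orthogonal sum of four spaces,
whose projections depend smoothly on $g$:
\begin{itemize}
\item $\HH^+$, where $i+3j\le3$, with eigenvalues $\ge L$;
\item $\HH^0$, where $(i,j)=(4,0)$, with eigenvalue $1$;
\item the tangent space to $\GG$, where $(i,j)=(1,1)$, with eigenvalue $1$;
\item $\HH^-$, where $i+3j\ge5$, with eigenvalues $\le L^{-1}$.
\end{itemize}

Since $\|u\|=\|M_{\sqrt\beta}\,u\|_2$ and $\beta\le\frac12$, Eq.\eqref{nelson}
gives
\begin{equation}\label{hyp}
\|u\|\le\|u\|_{3/2},\qquad\|Mu\|_3\le\|u\|,\qquad\|Mu\|_5\le\|u\|_2 .
\end{equation}
Let $f,h\ge0$ range over a bounded set of $L^{15n}(\gamma)$, as the $f_k$ do by
Eq.\eqref{stab}. For $g\in\GG$ and $\delta=f-g$,
\begin{align}
&\|\RR f-g\|_2\le C\|\delta\|,\label{E1}\\
&\|\RR f-\RR h-T_g(f-h)\|\le C\|f-h\|\,\big(\|f-g\|_2+\|h-g\|_2\big),
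\label{E2}\\
&\big\|\RR f-g-T_g\delta-\tbinom n2g^{1-2/n}(M\delta)^2\big\|
\le C\|\delta\|_2^3 .\label{E3}
\end{align}
To see this, expand the $n$-th powers and apply Eq.\eqref{hyp} together with
H\"older's inequality, with exponents $\frac12=\frac13+\frac16$,
$\frac23=\frac13+\frac14+\frac1{12}$ and $\frac23=\frac35+\frac1{15}$
respectively. In each case the last exponent is used for a power, less than
$n$, of $Mf+Mh+Mg$.

\step{A dichotomy.} Let $g_k$ be the point of $\GG$ nearest to $f_k$ in $\HH$,
and let $\delta_k=f_k-g_k$, $\eta_k=\|\delta_k\|$. By assumption
$0<\eta_k\to0$. By Eq.\eqref{E1}, $\|f_k-g_{k+1}\|_2\le C\eta_{k+1}$. Since
$\|g_k-g_{k+1}\|\le2\|f_k-g_{k+1}\|$, it follows that
$\eta_k\le\|\delta_k\|_2\le C\eta_{k+1}$. Then Eq.\eqref{E2} gives
$f_{k-1}=g_k+T_{g_k}\delta_k+O(\eta_k\eta_{k+1})$. The vector $T_{g_k}\delta_k$
is normal to $\GG$, and the nearest point map is Lipschitz near $\GG$.
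Therefore
\begin{equation}\label{flow}
g_{k-1}-g_k=O(\eta_k\eta_{k+1}),\qquad
\delta_{k-1}=T_{g_k}\delta_k+O(\eta_k\eta_{k+1}).
\end{equation}
The norms $\eta_k^+,\eta_k^0,\eta_k^-$ of the three components of $\delta_k$
satisfy
\begin{equation}\label{modes}
\eta^+_{k-1}\ge L\eta^+_k-C\eta_k\eta_{k+1},\quad
\eta^0_{k-1}=\eta^0_k+o(\eta_k),\quad
\eta^-_{k-1}\le\tfrac12\eta^-_k+o(\eta_k).
\end{equation}

First, $\eta_k^-=o(\eta_k)$. Indeed, fix $\varepsilon>0$. For large $k$ the
inequality $\eta_k^-<\varepsilon(\eta_k^++\eta_k^0)$ passes from $k$ to $k-1$.
If it failed at some large $k$ it would fail at all larger $k$. Then
$0<\eta^-_{k-1}\le\frac34\eta^-_k$ for all large $k$, contradicting
$\eta_k\to0$.

Second, {\it either $\eta_k^+=o(\eta_k^0)$ or $\eta_k^0=o(\eta_k^+)$.} If the
former fails, there is $K>0$ such that $\sigma_k=\eta_k^0/\eta_k^+\le K$
infinitely often. Whenever $\sigma_k\le K$, Eq.\eqref{modes} gives
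$\sigma_{k-1}\le\frac34\sigma_k+o(1)$. So $\sigma_k\le K$ for all large $k$,
and $\limsup\sigma_k\le\frac34\limsup\sigma_k$ forces $\sigma_k\to0$.

In both cases
\begin{equation}\label{poly}
\delta_k=-g_k\big(\wick{\lambda_k(y)}+l_k\cdot w\big)+o(\eta_k),
\end{equation}
where the first term is the dominant component of $\delta_k$. In the first case
$\lambda_k$ is a quartic form and $l_k=0$. In the second case $\lambda_k$ is a
polynomial of degree $\le3$. The {\it running coupling} $\lambda_k$ is regarded
as a polynomial on $\R^\nu$ that does not depend on $w$.

\step{The sign of the coupling.} Let $g=g_k$, $\Pi a=0$ and $|a|\le R$. Then
$\tau_af_k=g+u$ with $u=\tau_a\delta_k$, and
$\|u\|\le\|u\|_{3/2}\le C_R\|\delta_k\|_2\le C_R\eta_{k+1}$. Expanding $A$ and
$B$ at $g$, with the help of Eq.\eqref{hyp},
\begin{equation}
\rho(g+u)=(n-1)\,(g,u)/\|g\|^2+O(\|u\|^2).
\end{equation}
With $e_a(x)=e^{a\cdot x-|a|^2/2}$ one has $(g,\tau_a\delta)=(g\,e_{La},\delta)$,
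which is a bounded functional of $\delta\in\HH$. Its value is
$\|g\|^2\lambda(a)$ for $\delta=g\,\wick{\lambda(y)}$ and $0$ for
$\delta=g\,l\cdot w$. So Eq.\eqref{shift} implies, for each fixed $R$,
\begin{equation}\label{sign}
\lambda_k(a)\ge-o(\eta_k)-C_R\,(L^{-2k}+\eta_{k+1}^2),\qquad|a|\le R .
\end{equation}

\step{The marginal case.} Suppose that $\eta_k^+=o(\eta_k^0)$. Then
$\eta_{k+1}/\eta_k\to1$, so $L^{-2k}=o(\eta_k)$. By Eq.\eqref{sign} every
accumulation point of $\lambda_k/\eta_k$ is a nonzero, nonnegative quartic
form. Hence $\ell_k=\int\lambda_k\,d\gamma$ is positive for large $k$.

Now use Eq.\eqref{E3}, whose right side is $O(\eta_k^3)$. By Eq.\eqref{poly}
and Eq.\eqref{hyp} the quadratic term equals
$\frac{n-1}{2n}g_k(\wick{\lambda_k})^2+o(\eta_k^2)$. By Wick's rule the
component of degree four of $(\wick{\lambda})^2$ is
$\frac12\wick{\sum_{ij}(\partial_i\partial_j\lambda)^2}$. Changing the base
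point from $g_k$ to $g_{k-1}$ alters the $\HH^0$ component by $O(\eta_k^3)$,
because $g_{k-1}-g_k$ is $O(\eta_k^2)$ and is tangent to $\GG$ up to
$O(\eta_k^4)$. The beta function is therefore
\begin{equation}
\lambda_{k-1}=\lambda_k-\frac{n-1}{4n}\sum_{i,j}
(\partial_i\partial_j\lambda_k)^2+o(\eta_k^2).
\end{equation}
Integration against $\gamma$ gives $\ell_k\ge\ell_{k-1}+c\,\eta_k^2$. Thus
$\ell_k$ is eventually positive and increasing, while $\ell_k\to0$. This is a
contradiction.

\step{The relevant case.} Suppose that $\eta_k^0=o(\eta_k^+)$. Then
$\eta_{k-1}^+\ge(L-C\eta_{k+1})\eta_k^+$. This shows first that $\eta_k$ is
summable and then that $\eta_k=O(L^{-k})$. By Eq.\eqref{flow}, $g_k$ converges
to some $g\in\GG$, and $\|f_k-g\|_2=O(L^{-k})$.

By Eq.\eqref{sign} every accumulation point of $L^k\lambda_k$ is a nonnegative
polynomial of degree $\le3$, so it has no cubic part. Hence
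$f_k=g_ke^{-Q_k}+o(L^{-k})$, with $Q_k$ of degree $\le2$ and with coefficients
$O(L^{-k})$. Let $\MM$ be a small compact neighborhood of $g$ in the manifold
of all Gaussian functions. Let $h_k$ be a point of $\MM$ nearest to $f_k$, and
$\varepsilon_k=\|f_k-h_k\|$. It has just been shown that
$L^k\varepsilon_k\to0$; also $\|h_k-g\|_2=O(L^{-k})$.

The tangent space to $\MM$ at $g$ is spanned by the eigenvectors with
$i+j\le2$, and on its orthogonal complement $T_g$ has norm $\le L$. Since
$f_k-h_k$ is normal to $\MM$ at $h_k$, its component in that tangent space is
$O(L^{-k}\varepsilon_k)$. As $\RR h_k\in\MM$, Eq.\eqref{E2} gives
\begin{equation}
\varepsilon_{k-1}\le\|\RR f_k-\RR h_k\|\le(L+CL^{-k})\,\varepsilon_k .
\end{equation}
Hence $L^m\varepsilon_m\le CL^k\varepsilon_k$ for $m$ large and all $k>m$.
Letting $k\to\infty$ shows that $f_m$ is Gaussian, again a contradiction.
Theorem 2 is proved.

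\section{The fixed points}

The accumulation points of $f_k$ inherit the reflection symmetries of the bare
potentials. By Theorems 1 and 2, only the assertion of Theorem 3 on fixed
points remains to be proved.

Let $f=e^{-V}$ be a fixed point and set
\[
r=L^{-2},\qquad p=1+r^2=1+\tfrac1n,\qquad q=1+r+r^2 .
\]
Let $\av{\,\cdot\,}$ be the average with respect to $\mu\propto f^p\gamma$. The
Markov operator $PF=M(fF)/Mf$ satisfies
\begin{equation}\label{Pform}
\av{F'\,PF}=(fF',fF)/\|f\|^2 .
\end{equation}
So $P$ is self-adjoint on $L^2(\mu)$ and $0\le P\le1$.

In this section $\partial_i$ denotes the derivative with respect to
$\xi_i=Lx_i$. Define
\begin{equation}
\chi_i=\partial_iV,\quad\psi_i=\xi_i-\chi_i,\quad H_{ij}=\partial_i\chi_j,
\quad G_{ij}=\partial_i\psi_j=\delta_{ij}-H_{ij}.
\end{equation}
All derivatives of $V$ grow at most polynomially. Indeed, by Eq.\eqref{lap}
they are given by cumulants of $P(x,dy)$, and by Eq.\eqref{fpb}
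$\int e^{|y|^2/4}P(x,dy)\le Ce^{C|x|^2}$. This justifies all the integrations
below, beginning with the integration by parts formula
\begin{equation}\label{ibp}
\av{\partial_iF}=\av{(r\psi_i+q\chi_i)F}.
\end{equation}

\step{Exact relations.} The operator $M$ obeys
$M\partial_i=\beta^{-1}\partial_iM$ and, by Gaussian integration by parts,
$M(\xi_i+\partial_i)=(\beta\xi_i+\beta^{-3}\partial_i)M$. Apply both to $fF$
and use $M(fF)=f^{1/n}PF$:
\begin{equation}
\begin{aligned}
P(\psi_iF+\partial_iF)&=\beta\,\psi_i\,PF+\beta^{-3}\partial_iPF,\\
P(\chi_iF-\partial_iF)&=\beta^3\chi_i\,PF-\beta^{-1}\partial_iPF .
\end{aligned}
\end{equation}
For $F=1$ these give $P\psi_i=\beta\psi_i$ and $P\chi_i=\beta^3\chi_i$. In
particular $\av{\psi_i}=\av{\chi_i}=\av{\psi_i\chi_j}=0$. For $F=\psi_j$ and
$F=\chi_j$ they then give
\begin{align}
P(\psi_i\psi_j+G_{ij})&=r\,\psi_i\psi_j+r^{-1}G_{ij},\label{R1}\\
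P(\chi_i\psi_j-G_{ij})&=r^2\chi_i\psi_j-G_{ij},\label{R2}\\
P(\chi_i\chi_j-H_{ij})&=r^3\chi_i\chi_j-rH_{ij}.\label{R3}
\end{align}
Taking averages,
\begin{equation}\label{means}
\av{G_{ij}}=r\av{\psi_i\psi_j},\qquad\av{H_{ij}}=q\av{\chi_i\chi_j}.
\end{equation}

\step{Reflections.} Suppose that $f$ is invariant under the reflection with
normal $e$, taken as first coordinate axis. Nothing is assumed about its
dependence on the other variables. In this step $\psi,\chi,G$ stand for
$\psi_1,\chi_1,G_{11}$, and $b=\psi\chi$.

Self-adjointness of $P$, applied to Eq.\eqref{R1} and Eq.\eqref{R2}, gives
$\av{(\psi^2+G)(r^2b-G)}=\av{(r\psi^2+r^{-1}G)(b-G)}$. Multiplied by $r/(1-r)$
this becomes
\[
\av{G^2}=r\av{r\psi^2b+\psi^2G}+q\av{Gb}.
\]
On the other hand Eq.\eqref{ibp} with $F=\psi^2\chi$ gives
\[
\av{r\psi^2b+\psi^2G}=\av{2Gb+\psi^2-qb^2}.
\]
That the same combination appears in both formulae is special to $d=4$. With
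Eq.\eqref{means} they yield the first sum rule:
\begin{equation}\label{sum1}
\av{G-G^2}=rq\av{b^2}-(q+2r)\av{Gb}.
\end{equation}

If $u=\sum_{\mathbf m}u_{\mathbf m}$ is the Hermite expansion of $u$, with
multi-indices ${\mathbf m}$, then
\begin{equation}\label{num}
\|\partial_iu\|^2=\beta\sum_{\mathbf m}{\mathbf m}_i\,\|u_{\mathbf m}\|^2 .
\end{equation}
The function $u=f\psi$ is odd in $x_1$, so $\|\partial_1u\|^2\ge\beta\|u\|^2$.
Since $\partial_1u=-f(b-G)$, Eqs.\eqref{Pform},\eqref{R2},\eqref{means} turn
this inequality into $\av{(b-G)(r^2b-G)}\ge r\av{\psi^2}=\av G$, that is
\[
\av{G-G^2}\le r^2\av{b^2}-p\av{Gb}.
\]
Comparison with Eq.\eqref{sum1} gives $p\av{b^2}\le3\av{Gb}$.

Finally use $P-P^2\ge0$ on $U=b-G$. By Eq.\eqref{R2}, $U-PU=(1-r^2)b$, so
\[
0\le\av{(U-PU)\,PU}=(1-r^2)\av{r^2b^2-Gb}.
\]
Altogether $(1+r^2)\av{b^2}\le3r^2\av{b^2}$. As $r^2\le\frac1{16}$, this forces
$\psi\chi\equiv0$, and by analyticity one of the two factors vanishes
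identically. Thus {\it the derivative of $V$ along the normal $e$ of a
reflection symmetry is either $0$ or $e\cdot\xi$.}

It follows that $V$ is the sum of a quadratic form on the span of the normals
and of a function $\tilde V$ on its orthogonal complement. The map $\RR$ acts
separately on the two factors of $f$. So a multiple of $e^{-\tilde V}$ is a
fixed point with $\nu_*$ components, and it remains to show that this one is
Gaussian.

If $\nu_*=0$ there is nothing to prove. If $\nu_*=1$, then
$\tilde V(x_1)+\tilde V(x_2)$ defines a fixed point with two components,
invariant under the reflection $x_1\leftrightarrow x_2$. Hence
$\tilde V'(x_1)-\tilde V'(x_2)$ is linear, and $\tilde V$ is quadratic.

\step{No symmetry.} It is now enough to consider a fixed point with $\nu\ge2$
components and $L\ge10\nu^2$. If the $\psi_i$ are linearly dependent, then
$e\cdot\psi\equiv0$ for some unit vector $e$. In that case a Gaussian factor
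splits off as above and $\nu$ decreases by one. By induction the $\psi_i$ may
be assumed independent, and it will be shown that $f$ is then constant. Set
\[
b=\psi\cdot\chi,\qquad D=\av{|\chi|^2},
\]
and note that $\beta\le\frac1{40}$ and $\nu^2\theta\le0.101$.

\step{(a) The bound $D<\frac12$.} By Eq.\eqref{means} and $\av b=0$,
\[
\av{|x|^2}=r\av{|\psi|^2}+rD=\nu-pD .
\]
Also $\av x=0$ and $\av{x\cdot Px}\le\beta\av{|x|^2}\le\beta\nu$.

By Eq.\eqref{lap} the kernel of $P$ with respect to $\mu$ has the form
$e^{\theta x\cdot y-W(x)-W(y)}$, with $W$ of at most quadratic growth. Jensen's
inequality applied to $P1=1$ gives $W(x)\ge-\av W$. Positivity of the entropy
of $\mu(dx)P(x,dy)$ relative to $\mu\times\mu$ gives
$2\av W\le\theta\av{x\cdot Px}$. Hence $-2W\le\nu\beta\theta$.

Expanding $e^{\theta x\cdot y}$ writes $P$ as a sum of positive operators of
rank one, so its trace is the integral of the kernel on the diagonal. Now $P$
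has the eigenvalue $1$, and the eigenvalue $\beta$ at least $\nu$ times.
Therefore
\[
1+\nu\beta\le\tr P\le e^{\nu\beta\theta}\av{e^{\theta|x|^2}} .
\]
Using $\beta=\theta(1-\beta^2)$ this gives
\begin{equation}\label{trlow}
\av{e^{\theta|x|^2}}\ge1+\nu\theta-\nu\beta\theta(1+\beta+\nu\beta)
\ge1+\nu\theta-0.6\,\nu^2\theta^2 .
\end{equation}
In the other direction, averaging Eq.\eqref{subg} over a Gaussian $a$ gives
\[
\av{e^{2\theta|x|^2}}\le(1-4\theta)^{-\nu/2}\le1+2\nu\theta+6\nu^2\theta^2 .
\]
The last step is Taylor's formula, with $\nu(\nu+2)\le2\nu^2$ and
$(1-4\theta)^{\nu/2+2}\ge1-3\nu^2\theta\ge\frac23$. Since
$e^s\le\frac34+\frac s2+\frac14e^{2s}$ for $s\ge0$,
\[
\av{e^{\theta|x|^2}}\le1+\nu\theta-\tfrac12\theta pD+\tfrac32\nu^2\theta^2 .
\]
Comparison with Eq.\eqref{trlow} gives $D\le4.2\,\nu^2\theta<\frac12$.

\step{(b) The second sum rule.} Apply self-adjointness of $P$ to Eq.\eqref{R1}
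and Eq.\eqref{R3}, and sum over $i,j$. The terms $\psi\cdot H\psi$ cancel,
again because $d=4$. What remains, multiplied by $r/(1-r^2)$, is
$\av{\tr GH}=r^2\av{b^2}+p\av{\chi\cdot G\chi}$. With $G=1-H$ and
$\av{\tr H}=qD$ this reads
\begin{equation}\label{sum2}
\av{\tr H^2-p\,\chi\cdot H\chi}=rD-r^2\av{b^2}.
\end{equation}

Let $u=f/\|f\|$, let $u_m$ be its Hermite component of total degree $m$, and
let $t_m=\|u_m\|^2$, so that $\sum t_m=1$. Put $I_1=\sum m\,t_m$ and
$I_2=\sum m(m-1)t_m$. By Eq.\eqref{num},
\[
\sum_i\|\partial_iu\|^2=\beta I_1,\qquad
\sum_{i,j}\|\partial_i\partial_ju\|^2=rI_2 .
\]
Since $\partial_iu=-u\chi_i$ and
$\partial_i\partial_ju=u(\chi_i\chi_j-H_{ij})$,
Eqs.\eqref{Pform},\eqref{R3},\eqref{sum2} give
\begin{equation}\label{I12}
I_1=rD,\qquad I_2=I_1+r^2\av{|\chi|^4-b^2}.
\end{equation}
Next use Eq.\eqref{ibp} with $F=|\chi|^2\chi_i$, summed over $i$, and
$H\le r\kappa=(1-r)^{-1}\le2$:
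\[
q\av{|\chi|^4}=\av{|\chi|^2\tr H+2\chi\cdot H\chi-r\,b|\chi|^2}
\le2(\nu+2)D+\tfrac r2\av{b^2+|\chi|^4}.
\]
Thus $\av{|\chi|^4-b^2}\le2(\nu+2)D$, and
\begin{equation}\label{up}
I_2\le\big(1+2r(\nu+2)\big)I_1\le1.01\,I_1 .
\end{equation}

\step{(c) Degrees one and two.} Eq.\eqref{up} requires most of $I_1$ to come
from $t_1$ and $t_2$. But these are small. Indeed
\[
(u,\partial_iu)=-\av{\chi_i}=0,\qquad
(u,\partial_i\partial_ju)=-r(1+r)\av{\chi_i\chi_j},
\]
and the last matrix has Hilbert--Schmidt norm at most $(1+r)I_1$. In both
scalar products split the left factor as $u_0+(u-u_0)$, where
$\|u-u_0\|^2\le I_1$. The terms with $u_0$ satisfy
$\sum_i(u_0,\partial_iu)^2=\beta t_0t_1$ and
$\sum_{ij}(u_0,\partial_i\partial_ju)^2=2rt_0t_2$. The Schwarz inequality for
the other terms, with $I_2\le2I_1$, gives
\[
t_0t_1\le I_1^2,\qquad 2r\,t_0t_2\le\big(1+r+\sqrt{2r}\big)^2I_1^2 .
\]
Now $I_1=rD<\frac r2$, $t_0\ge1-\frac r2$ and $r\le\frac1{1600}$. Hence
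$2(t_1+t_2)\le0.6\,I_1$. Since $m(m-1)\ge2m$ for $m\ge3$,
\[
I_2\ge2I_1-2t_1-2t_2\ge1.4\,I_1 .
\]
Together with Eq.\eqref{up} this forces $I_1=0$, so $f$ is constant. Theorem 3
is proved.

\medskip\noindent{\it Remarks:} (1) Positivity of the weights is essential in
Theorem 2, where it enters through Eq.\eqref{shift}. By analytic continuation
to negative coupling one obtains an asymptotically free hierarchical
$\varphi^4$ theory in dimension $4$, \cite{GK985}.
\\
(2) The case $\nu_*\ge2$ with $L<10\nu_*^2$ is not decided here. Theorem 2
reduces it to the existence of a non Gaussian fixed point, and the sum rules
Eqs.\eqref{sum1},\eqref{sum2} hold there as well. No attempt has been made to
optimize the bound $10\nu_*^2$.
\\
(3) The field has its canonical normalization, as in \cite{Ga014}. The proof
uses compactness and gives no rate in $N$. It does not apply to the non
hierarchical model.

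\end{document}
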